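\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\oS}{\overline{S}}
\newcommand{\oI}{\overline{I}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
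\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Blowup algebras of 2-determinantal ideals via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramkumar and Sammartano proved that, when the maximal minors of a $2\times n$ matrix of linear forms generate an ideal of codimension $n-1$, both blowup algebras of this ideal are Cohen-Macaulay and Koszul.
We give a short proof of their theorem, over any field.
It descends from the generic matrix by hyperplane sections, and keeps track of the depth and regularity of the Koszul homology of the Rees algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal generated by forms of one degree in a polynomial ring $S$ over a field.
The Rees algebra $\mcR(I)=\bigoplus_{k\geq 0}I^k$ and the special fiber ring $\mcF(I)$ are the coordinate rings of the graph and of the image of the rational map given by these forms.
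For the maximal minors of a generic matrix, both rings are well understood through standard monomial theory \cite{BrunsVetter,EisenbudHuneke}.
For other matrices of linear forms the situation is harder, because blowup algebras may acquire new relations under specialization.

This note concerns matrices with two rows.
As in \cite{RS}, an ideal $I\subseteq S$ is \emph{2-determinantal} if $I=I_2(\bfM)$ for a $2\times n$ matrix $\bfM$ of linear forms, with $n\geq 2$ and $\codim(I)=n-1$.
The ideals of rational normal scrolls are the basic examples.
Our purpose is to give a simple proof of the following result of Ramkumar and Sammartano \cite[Theorem 1.1]{RS}.

\begin{thm}\label{TheoremMain}
For every 2-determinantal ideal $I$, over any field, the algebras $\mcR(I)$ and $\mcF(I)$ are Cohen-Macaulay and Koszul.
In particular, their defining ideals are generated by quadrics.
\end{thm}

Several cases were known before \cite{RS}.
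Balanced scrolls were treated by Conca, Herzog, and Valla \cite{CHV}, using Sagbi bases.
For all scrolls, Sammartano \cite{Sammartano} obtained the Koszul property from explicit Gr\"obner bases, and Lin and Shen \cite{LinShen} showed that $\mcF(I)$ is Cohen-Macaulay.
When the entries of $\bfM$ span a space of dimension at least $2n-3$, the Rees algebra is a quotient of the generic one by a regular sequence of linear forms, by Eisenbud and Huneke \cite{EisenbudHuneke}; see \cite[Proposition 3.6]{BCV}.
The proof of the general case in \cite{RS} uses Kronecker-Weierstrass normal forms to degenerate $I$ to a special ideal, whose Gr\"obner bases are then found through facet counts, multiplicity formulas, and an analysis of S-pairs, partly by computer.
The Cohen-Macaulay property is transported from balanced scrolls by the theorem of Conca and Varbaro \cite{ConcaVarbaro}.

The proof given here is an induction on $\dim S$ that starts from the generic matrix, which is the only matrix we compute with.
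Its framework is due to Bruns, Conca, and Varbaro \cite[Lemma 2.4 and Theorem 3.7]{BCV}.
They showed that all powers of a 2-determinantal ideal have linear resolutions by cutting with one linear form $z$ at a time and studying the kernel $W$ of the map $\mcR(I)/z\mcR(I)\to\mcR(\oI)$, where $\oI$ is the image of $I$ in $S/(z)$.
We refine their comparison of Betti numbers to exact sequences for the $\mcF(I)$-modules $H_i(I)=\Tor_i^S(\kk,\mcR(I))$.
These modules are a familiar tool for studying powers of ideals, see e.g.\ \cite{Kodiyalam,Lavila}, and the top one is essentially the socle module of \cite{CHL}.
The point is that $W$ is itself one of the $H_i(I)$.
Consequently, the bounds
$$
\depth H_i(I)\geq i+1 \qquad\text{and}\qquad \reg H_i(I)\leq 2,
$$
with regularity measured over the generic Rees algebra, pass from $I$ to $\oI$.
The first bound is equivalent to the Cohen-Macaulayness of $\mcR(I)$, and the second one allows the Koszul property to descend.
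We prove this in Section \ref{SectionHyperplane}, and we check the bounds for the generic matrix in Section \ref{SectionGeneric}.
The argument uses no result of \cite{RS}, and it does not recover the explicit Gr\"obner bases found there.

\section{Preliminaries}\label{SectionPreliminaries}

We work over an arbitrary field $\kk$.
The letter $S$ denotes a standard graded polynomial ring, $\mfm$ its homogeneous maximal ideal, and $[\cdot]_d$ a graded component.
Modules are graded and finitely generated, and the zero module has depth $+\infty$ and regularity $-\infty$.

\subsection{Determinantal ideals}

By the theorem of Eagon and Northcott, a $2\times n$ matrix $\bfM$ of linear forms satisfies $\codim I_2(\bfM)\leq n-1$, and $S/I_2(\bfM)$ is Cohen-Macaulay when equality holds \cite[Section 2]{BrunsVetter}.
The next lemma is the two-row case of the lifting step in the proof of \cite[Theorem 3.7]{BCV}.

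\begin{lemma}\label{LemmaLifting}
Let $I=I_2(\bfM)\subseteq S$ be 2-determinantal.
Assume that the entries of $\bfM$ span $[S]_1$ and that $\dim S<2n$.
There is a 2-determinantal ideal $I'=I_2(\bfM')$ in $S'=S[z]$ such that the entries of $\bfM'$ span $[S']_1$, $\bfM'\equiv\bfM \bmod z$, and $((I')^k:z)/(I')^k$ has finite length for all $k$.
\end{lemma}

\begin{proof}
Some entry of $\bfM$ lies in the span of the other entries.
Add $z$ to it, obtaining a matrix $\bfM'$ whose entries span $[S']_1$.
We have $S'/(I',z)=S/I$ and $\dim S'/I'\geq\dim S'-(n-1)=\dim S/I+1$, so equality holds.
Thus $I'$ is 2-determinantal and $z$ is a parameter on the Cohen-Macaulay ring $S'/I'$, hence a nonzerodivisor.

Localize at a prime $\mfp\supseteq I'$ other than the homogeneous maximal ideal.
An entry of $\bfM'$ becomes a unit, so column operations show that $I'_\mfp$ is generated by $n-1$ elements, which must form a regular sequence.
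Then each $(I'_\mfp)^j/(I'_\mfp)^{j+1}$ is free over $S'_\mfp/I'_\mfp$, and therefore $z$ is a nonzerodivisor on $S'_\mfp/(I'_\mfp)^k$.
\end{proof}

\subsection{Regularity and Koszul algebras}

For a module $N$ over a standard graded algebra $A$, set
$\reg_A N=\sup\{j-i \mid [\Tor_i^A(\kk,N)]_j\neq 0\}$.
The algebra $A$ is {\bf Koszul} if $\reg_A\kk=0$; this implies that $A$ is defined by quadrics.
We collect the general facts that we need.

\begin{lemma}\label{LemmaRegularity}
Let $A$ be a standard graded algebra, and let $B$ be a graded quotient of $A$.
\begin{enumerate}
\item If $0\to N_1\to N_2\to N_3\to 0$ is an exact sequence of $A$-modules, then
$$
\reg_A N_2\leq\max\{\reg_A N_1,\reg_A N_3\},\qquad
\reg_A N_3\leq\max\{\reg_A N_1-1,\reg_A N_2\}.
$$
\item Every $B$-module $N$ satisfies $\reg_A N\leq\reg_B N+\reg_A B$.
\item If $A$ is Koszul and $\reg_A B\leq 1$, then $B$ is Koszul.
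\item Write $A=P/\mfa$ and $B=P/\mfb$, with $P$ a polynomial ring and $\mfa\subseteq\mfb$.
Fix a monomial order, and set $A_0=P/\ini(\mfa)$, $B_0=P/\ini(\mfb)$.
Then $\reg_A B\leq\reg_{A_0}B_0$, and $A$ is Cohen-Macaulay if $A_0$ is.
\item If $A$ is defined by quadratic monomials and $\mfa\subseteq A$ is generated by variables, then $\reg_A A/\mfa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) comes from the long exact sequence of $\Tor$.
For (2) and (3) see \cite[Proposition 3.3 and Theorem 3.2]{CDR}, and for (4) see \cite[Propositions 3.1, 3.3, and 3.8]{BrunsConca}.
Item (5) is the usual Koszul filtration argument.
Write $\mfa=\mfb+(v)$, where $\mfb$ is generated by fewer variables and $v\notin\mfb$ is a variable.
Then $\mfb:v$ is generated by variables, and the sequence
$0\to (A/(\mfb:v))(-1)\to A/\mfb\to A/\mfa\to 0$
shows, by induction on $i$ and on the number of generators, that $\Tor_i^A(\kk,A/\mfa)$ is concentrated in degree $i$.
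\end{proof}

\subsection{Blowup algebras and Koszul homology}

Let $I\subseteq S$ be a nonzero ideal generated by forms of degree $d\geq 1$.
The {\bf Rees algebra} $\mcR(I)=S[I\tau]\subseteq S[\tau]$ is a domain of dimension $\dim S+1$.
It is standard bigraded by $[\mcR(I)]_{(a,k)}=[I^k]_{dk+a}\tau^k$; regularity and the Koszul property refer to the total degree $a+k$.
The {\bf special fiber ring} $\mcF(I)=\mcR(I)/\mfm\mcR(I)$ is isomorphic to the subring $[\mcR(I)]_{(0,\ast)}$, so it is an algebra retract of $\mcR(I)$.
It is also isomorphic to the subalgebra of $S$ generated by $[I]_d$, so $\dim\mcF(I)\leq\dim S$.

The ideal $I$ has {\bf linear powers} if every $I^k$ has a linear free resolution over $S$.
By a result of Blum \cite[Corollary 3.6]{Blum}, this holds whenever $\mcR(I)$ is Koszul.

Consider the Koszul homology of $\mcR(I)$ with respect to the variables of $S$,
$$
H_i(I)=\Tor_i^S(\kk,\mcR(I)).
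$$
It is a finitely generated bigraded module over $H_0(I)=\mcF(I)$, and it vanishes in bidegrees $(a,\ast)$ with $a<i$.
The ideal $I$ has linear powers if and only if each $H_i(I)$ is concentrated in bidegrees $(i,\ast)$.
In that case, \emph{we regard $H_i(I)$ as a graded $\mcF(I)$-module using the second degree only}.

\begin{lemma}\label{LemmaStrands}
Assume that $I$ has linear powers.
\begin{enumerate}
\item If $B\to\mcF(I)$ is a surjection of standard graded algebras, then $\reg_{S\otimes_\kk B}\mcR(I)=\sup_i\reg_B H_i(I)$.
\item The ring $\mcR(I)$ is Cohen-Macaulay if and only if $\depth H_i(I)\geq i+1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ and $L$ be graded free resolutions of $\kk$ over $S$ and over $B$.
Then $K\otimes_\kk L$ resolves $\kk$ over $S\otimes_\kk B$, so $\Tor^{S\otimes_\kk B}(\kk,\mcR(I))$ is the homology of $L\otimes_B(K\otimes_S\mcR(I))$.
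The part of $K\otimes_S\mcR(I)$ in bidegrees $(i,\ast)$ is a complex of $B$-modules whose only homology is $H_i(I)$, in position $i$.
Hence
$$
\big[\Tor_{i+j}^{S\otimes_\kk B}(\kk,\mcR(I))\big]_{(i,k)}\cong\big[\Tor_j^B(\kk,H_i(I))\big]_k
$$
for all $i,j,k$, which gives (1).
If $B$ is a polynomial ring, it also gives $\pd_{S\otimes_\kk B}\mcR(I)=\max_i\{i+\pd_B H_i(I)\}$.
By the Auslander-Buchsbaum formula,
$\depth\mcR(I)=\dim S+\min_i\{\depth H_i(I)-i\}$, and (2) follows.
\end{proof}

\section{Hyperplane sections of blowup algebras}\label{SectionHyperplane}

In this section, $I\subseteq S$ is an ideal generated in degree $d\geq1$ with linear powers, and $z$ is a nonzero linear form such that $(I^k:z)/I^k$ has finite length for all $k$.
We set $\oS=S/(z)$, $\oI=I\oS$, and $r=\dim\oS$.
We assume $\oI\neq 0$, so that $r\geq 1$.
The following is a module version of \cite[Lemma 2.4\,(1)]{BCV}.

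\begin{prop}\label{PropSequences}
The ideal $\oI$ has linear powers.
Moreover, setting $W=H_r(I)$, there are exact sequences of graded $\mcR(I)$-modules
\begin{gather}
0\to W\to\mcR(I)/z\mcR(I)\to\mcR(\oI)\to 0,\label{EqRees}\\
0\to W^{\oplus\binom{r}{i}}\to H_i(I)\to H_i(\oI)\to 0\qquad\text{for all } i\geq0.\label{EqHomology}
\end{gather}
\end{prop}

\begin{proof}
For the moment, define $W$ to be the kernel in \eqref{EqRees}, that is, $W=\bigoplus_{k\geq1}z(I^k:z)/zI^k$.
Since $\reg_S S/I^k=dk-1$, the finite length submodule $(I^k:z)/I^k$ of $S/I^k$ vanishes in degrees $\geq dk$.
Thus $W$ is concentrated in bidegrees $(0,\ast)$, and in particular $\mfm W=0$.

Apply $\Tor^{\oS}(\kk,-)$ to \eqref{EqRees}.
As $z$ is a nonzerodivisor on $\mcR(I)$, the middle term yields $H_i(I)$.
As $\mfm W=0$, the left term yields $W^{\oplus\binom ri}$, placed in bidegrees $(i,\ast)$.
The module $H_{i+1}(\oI)$ vanishes in these bidegrees, so all connecting maps are zero, and we obtain \eqref{EqHomology}.
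In particular, $H_i(\oI)$ is concentrated in bidegrees $(i,\ast)$, so $\oI$ has linear powers.

Finally, $H_r(\oI)=0$, because $\mcR(\oI)$ is torsion-free over $\oS$ and $r=\dim\oS\geq1$.
The case $i=r$ of \eqref{EqHomology} now shows that $W\cong H_r(I)$.
\end{proof}

\begin{cor}\label{CorDepth}
If $\mcR(I)$ and $\mcF(I)$ are Cohen-Macaulay, then so are $\mcR(\oI)$ and $\mcF(\oI)$.
\end{cor}

\begin{proof}
By Lemma \ref{LemmaStrands} (2) we have $\depth H_i(I)\geq i+1$ for all $i$, and in particular $\depth W\geq r+1$.
The depth lemma applied to \eqref{EqHomology} gives
$$
\depth H_i(\oI)\geq\min\{\depth H_i(I),\,r\}.
$$
This is at least $i+1$ for $i<r$, while $H_i(\oI)=0$ for $i\geq r$.
Hence $\mcR(\oI)$ is Cohen-Macaulay by Lemma \ref{LemmaStrands} (2).
For $i=0$ we get $\depth\mcF(\oI)\geq\min\{\dim\mcF(I),r\}\geq\dim\mcF(\oI)$, since $\mcF(\oI)$ is both a quotient of $\mcF(I)$ and a subalgebra of $\oS$.
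\end{proof}

\begin{cor}\label{CorRegularity}
Let $A\to\mcR(I)$ be a surjection of standard graded algebras.
If $\reg_A\mcR(I)\leq 1$ and $\reg_A H_i(I)\leq 2$ for all $i$, then the same inequalities hold for $\oI$.
\end{cor}

\begin{proof}
The hypothesis for $i=r$ says that $\reg_A W\leq 2$.
Now we use Lemma \ref{LemmaRegularity} (1) three times.
Multiplication by $z$ on $\mcR(I)$ gives $\reg_A\mcR(I)/z\mcR(I)\leq 1$.
Then \eqref{EqRees} gives $\reg_A\mcR(\oI)\leq 1$, and \eqref{EqHomology} gives $\reg_A H_i(\oI)\leq 2$.
\end{proof}

\section{Blowup algebras of the generic determinantal ideal}\label{SectionGeneric}

In this section, $S=\kk[x_1,\ldots,x_n,y_1,\ldots,y_n]$ and
$$
\bfX=\begin{pmatrix}x_1&x_2&\cdots&x_n\\ y_1&y_2&\cdots&y_n\end{pmatrix},
\qquad J=I_2(\bfX),\qquad A=\mcR(J),\qquad G=\mcF(J).
$$
We prove the following statement.
Its first three items are classical, see \cite{ABW,BrunsVetter,CHV,EisenbudHuneke}; we include them since they follow from the Gr\"obner basis that we need for the fourth.

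\begin{prop}\label{PropGeneric}
With the notation above:
\begin{enumerate}
\item $A$ and $G$ are Cohen-Macaulay;
\item $A$ is Koszul and $\reg_A G=0$;
\item $J$ has linear powers;
\item $\reg_A H_i(J)\leq 2$ for all $i$.
\end{enumerate}
\end{prop}

Present $A$ as a quotient of $P=S[T_{\al,\be}: 1\leq\al<\be\leq n]$ by $T_{\al,\be}\mapsto(x_\al y_\be-x_\be y_\al)\tau$.
The kernel contains the Eagon-Northcott and Pl\"ucker relations
\begin{equation}\label{EqRelations}
\begin{aligned}
&\underline{x_\al T_{\be,\ga}}-x_\be T_{\al,\ga}+x_\ga T_{\al,\be}, &&\al<\be<\ga,\\
&y_\al T_{\be,\ga}-y_\be T_{\al,\ga}+\underline{y_\ga T_{\al,\be}}, &&\al<\be<\ga,\\
&T_{\al,\be}T_{\ga,\de}-T_{\al,\ga}T_{\be,\de}+\underline{T_{\al,\de}T_{\be,\ga}}, &&\al<\be<\ga<\de.
\end{aligned}
\end{equation}
Fix a lexicographic order in which $x_1>\cdots>x_n>y_n>\cdots>y_1$ are larger than all the $T$-variables, and $T_{\al,\be}>T_{\ga,\de}$ whenever $\be-\al>\de-\ga$.
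The leading monomials in \eqref{EqRelations} are the underlined ones.
A monomial of $P$ is {\bf standard} if none of these divides it.

Write a monomial of $P$ as $u\,v\,T_{\al_1,\be_1}\cdots T_{\al_k,\be_k}$, with $u$ a monomial in the $x$-variables and $v$ a monomial in the $y$-variables.
Its {\bf type} is the pair $(p,q)$, where $p$ is the least index occurring in $u$ and $q$ is the greatest index occurring in $v$.
We set $p=n+1$ if $u=1$, and $q=0$ if $v=1$.
The monomial is standard if and only if its $T$-factors can be arranged so that
\begin{equation}\label{EqStandard}
\al_1\leq\cdots\leq\al_k\leq p\qquad\text{and}\qquad q\leq\be_1\leq\cdots\leq\be_k.
\end{equation}

\begin{lemma}\label{LemmaGrobner}
The relations \eqref{EqRelations} form a Gr\"obner basis of the defining ideal of $A$, and the Pl\"ucker relations form a Gr\"obner basis of the defining ideal of $G$.
\end{lemma}

\begin{proof}
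It suffices to show that the standard monomials are linearly independent in $A$; the claim for $G$ is the part in bidegrees $(0,\ast)$.
The image of a standard monomial is $\tau^k$ times a polynomial of $S$ with leading monomial
$x_{\al_1}\cdots x_{\al_k}\,u\,v\,y_{\be_1}\cdots y_{\be_k}$.
By \eqref{EqStandard}, the $\al_i$ are the $k$ smallest $x$-indices of this monomial and the $\be_i$ are its $k$ largest $y$-indices, counted with multiplicity.
So distinct standard monomials with the same $k$ give distinct leading monomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGeneric}]
Regard $A$, $G$, and $E=S\otimes_\kk G$ as quotients of $P$, and let $A_0,G_0,E_0$ be the quotients by the corresponding initial ideals.
By Lemma \ref{LemmaGrobner}, the ring $A_0$ is defined by the underlined monomials, $E_0$ is defined by the monomials $T_{\al,\de}T_{\be,\ga}$ alone, and $G_0=A_0/\mfm A_0$.

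(1) Label the variables $y_\be$, $T_{\al,\be}$, $x_\al$ by the pairs $(0,\be)$, $(\al,\be)$, $(\al,n+1)$, respectively, and order the labels componentwise.
They form a sublattice of $\mathbb{N}^2$, and so do the labels of the $T$-variables alone.
The underlined monomials are exactly the products of two incomparable variables.
Thus $A_0$ and $G_0$ are Stanley-Reisner rings of order complexes of finite distributive lattices.
Such complexes are shellable, hence Cohen-Macaulay over any field \cite[Theorems 5.1.12 and 5.1.13]{BrunsHerzog}.
Now apply Lemma \ref{LemmaRegularity} (4).

(2) Both $\kk$ and $G_0$ are quotients of $A_0$ by ideals generated by variables.
Apply Lemma \ref{LemmaRegularity} (5) and (4).

(3) This follows from (2) by Blum's result, recalled in Section \ref{SectionPreliminaries}.

(4) For $1\leq p\leq n+1$ and $0\leq q\leq n$, consider the ideal of $E_0$
$$
\mfa_{p,q}=(x_\al:\al<p)+(y_\be:\be>q)+(T_{\al,\be}:\al>p\text{ or }\be<q),
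$$
and set $x_{n+1}=y_0=1$.
By \eqref{EqStandard}, the standard monomials of type $(p,q)$ are exactly the products $x_py_qw$, where $w$ is a monomial that is nonzero in $E_0/\mfa_{p,q}$.
Multiply such a monomial by a variable in $A_0$, and suppose that the product is nonzero.
If the variable is one of the generators of $\mfa_{p,q}$, then it is not a $T$-variable, and $p-q$ strictly decreases.
Otherwise, the type does not change.
Therefore, the span $U_s$ of the standard monomials with $p-q\leq s$ is an $E_0$-submodule of $A_0$, and this finite filtration has factors
$$
U_s/U_{s-1}\cong\bigoplus_{p-q=s}\big(E_0/\mfa_{p,q}\big)\big(-\deg(x_py_q)\big).
$$
Since $\deg(x_py_q)\leq 2$, Lemma \ref{LemmaRegularity} (5) and (1) give $\reg_{E_0}A_0\leq 2$, and Lemma \ref{LemmaRegularity} (4) gives $\reg_E A\leq 2$.
By Lemma \ref{LemmaStrands} (1), this means that $\reg_G H_i(J)\leq 2$ for all $i$.
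Since $\reg_A G=0$, we conclude by Lemma \ref{LemmaRegularity} (2).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Let $I=I_2(\bfM)\subseteq S$ be 2-determinantal, where $\bfM$ has $n$ columns.
Adjoining variables to $S$ replaces $\mcR(I)$ by a polynomial extension and leaves $\mcF(I)$ unchanged, so we may assume that the entries of $\bfM$ span $[S]_1$.
Then $\dim S\leq 2n$, and the substitution $\bfX\mapsto\bfM$ induces a surjection $A\to\mcR(I)$ from the generic Rees algebra of Section \ref{SectionGeneric}.
We prove the following assertions by descending induction on $\dim S$:
\begin{enumerate}
\item[(a)] $I$ has linear powers;
\item[(b)] $\mcR(I)$ and $\mcF(I)$ are Cohen-Macaulay;
\item[(c)] $\reg_A\mcR(I)\leq 1$, and $\reg_A H_i(I)\leq 2$ for all $i$.
\end{enumerate}

If $\dim S=2n$, then $\bfM$ is generic and $\mcR(I)=A$, so the assertions follow from Proposition \ref{PropGeneric}.
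If $\dim S<2n$, take $I'\subseteq S[z]$ as in Lemma \ref{LemmaLifting}.
By induction, $I'$ satisfies (a), (b), (c).
Thus Section \ref{SectionHyperplane} applies to $I'$ and $z$, with $\overline{I'}=I$.
Proposition \ref{PropSequences} yields (a) for $I$, Corollary \ref{CorDepth} yields (b), and Corollary \ref{CorRegularity} yields (c).

Since $A$ is Koszul, (c) and Lemma \ref{LemmaRegularity} (3) imply that $\mcR(I)$ is Koszul.
Since $\mcF(I)$ is an algebra retract of $\mcR(I)$, the graded vector space $\Tor_i^{\mcF(I)}(\kk,\kk)$ is a direct summand of $\Tor_i^{\mcR(I)}(\kk,\kk)$, so $\mcF(I)$ is Koszul too.
\end{proof}

Corollary \ref{CorDepth} does not involve the shape of the matrix.
As a byproduct, the Cohen-Macaulay part of the theorem extends to all the ideals considered in \cite[Theorem 3.7]{BCV}.

\begin{cor}\label{CorMaximalMinors}
Let $\bfM$ be an $m\times n$ matrix of linear forms, $2\leq m\leq n$, and let $I=I_m(\bfM)$.
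Assume that $\codim(I)=n-m+1$ and
$$
\codim I_j(\bfM)\geq\min\{(m+1-j)(n-m)+1,\,\codim I_1(\bfM)\}\qquad\text{for } 2\leq j\leq m-1.
$$
Then $\mcR(I)$ and $\mcF(I)$ are Cohen-Macaulay.
\end{cor}

\begin{proof}
We may assume that $\kk$ is infinite and that the entries of $\bfM$ span $[S]_1$.
If $\dim S=mn$, the matrix is generic and the result is classical \cite{BrunsVetter,EisenbudHuneke}.
Otherwise, the proof of \cite[Theorem 3.7]{BCV} provides a matrix $\bfM'\equiv\bfM\bmod z$ over $S[z]$ that satisfies the same hypotheses and whose entries span $[S[z]]_1$.
It is shown there that $I'=I_m(\bfM')$ has linear powers and that each $((I')^k:z)/(I')^k$ has finite length.
We conclude by Corollary \ref{CorDepth} and descending induction on $\dim S$.
\end{proof}

\section{A question}

Apart from the lifting in Lemma \ref{LemmaLifting}, the number of rows enters the proof of Theorem \ref{TheoremMain} only through Section \ref{SectionGeneric}, where the bound $2$ arises from one variable in each row.
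This suggests the following problem.

\begin{question}
Let $J$ be the ideal of maximal minors of a generic $m\times n$ matrix.
Is it true that $\reg_{\mcR(J)}H_i(J)\leq m$ for all $i$?
\end{question}

\noindent
Given a positive answer, the argument of Corollary \ref{CorRegularity} would show that the Rees algebras in Corollary \ref{CorMaximalMinors} are defined by relations of degree at most $m$.

\end{document}
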